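\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\def\D{\mathscr{D}}
\def\PP{\mathscr{P}}
\def\B{\mathscr{B}}
\def\C{\mathscr{C}}
\def\Sy{\mathscr{S}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\E{\mathbb{E}}
\def\Aut{\mathrm{Aut}}
\def\Tr{\mathrm{Tr}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\PG{\mathrm{PG}}
\def\PGaL{\mathrm{P\Gamma L}}

\title{Block-primitive, chain-imprimitive $2$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

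\begin{abstract}
We study $2$-designs with an automorphism group that is primitive on blocks and yet preserves a chain of nontrivial point-partitions. It is a long-standing question whether block-primitivity forces point-primitivity, and a proof that it does was announced recently. We show that it does not. Our method transfers the uniform blocks of Amarra, Devillers and Praeger from iterated wreath products to simple linear groups. For each $s\geq2$ we construct infinitely many $2$-designs whose full automorphism group is primitive on blocks and preserves a chain of point-partitions of length $s$. Their blocks are indexed by the conics of a projective plane, and the smallest has $9841$ points. A second construction shows that every integer $c\geq2$ occurs as the class size of an invariant partition.
\end{abstract}

\maketitle

\section{Introduction}

We study how far the action of a group on the blocks of a $2$-design controls its action on the points. A \emph{$2$-$(v,k,\lambda)$ design} $\D=(\PP,\B)$ is a set $\PP$ of $v$ \emph{points} together with a set $\B$ of $k$-subsets, the \emph{blocks}, such that each pair of points lies in exactly $\lambda\geq1$ blocks. Following \cite{ADP}, we call a transitive group on $\PP$ \emph{$s$-chain-imprimitive} if it preserves every member of a chain
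\begin{equation}\label{eq:chain}
\C_0\prec\C_1\prec\dots\prec\C_s=\{\PP\}
\end{equation}
of partitions of $\PP$, where $\C_0$ consists of the singletons and each partition properly refines the next. Thus a transitive group is imprimitive exactly when it is $2$-chain-imprimitive. By a theorem of Block \cite{Block}, if $k<v$ then a group of automorphisms that is transitive on blocks is transitive on points. Our subject is the corresponding question for primitivity: \emph{must a group that is primitive on the blocks of a $2$-design be primitive on its points?}

For $\lambda=1$ an affirmative answer was conjectured by Delandtsheer and Doyen, and several cases were proved in \cite{Del}. For arbitrary $\lambda$ the answer is affirmative when $v>\big(\binom k2-1\big)^2$, by \cite{DD}. Also, Block's theorem shows that each nontrivial normal subgroup of a block-primitive group is transitive on points. So the wreath products behind the point-imprimitive designs of \cite{chains,ADP,poset,CP} are never block-primitive. Recently Zhang \cite[Theorem 1.1]{Z} announced that the answer is affirmative for all $2$-designs with $2<k<v-1$, and we know of no counterexample in the literature. We prove that the answer is negative, even for the full automorphism group, and that block-primitivity restricts neither the length of an invariant chain nor the size of a class.

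\begin{theorem}\label{thm:main}
\begin{enumerate}[\rm(a)]
\item For each $s\geq2$ there are infinitely many $2$-designs $\D$ such that $\Aut(\D)$ is primitive on blocks and $s$-chain-imprimitive on points.
\item For each $c\geq2$ there are infinitely many $2$-designs $\D$ such that $\Aut(\D)$ is primitive on blocks and preserves a nontrivial point-partition with classes of size $c$.
\end{enumerate}
\end{theorem}

The idea behind part (a) comes from the work of Amarra, Devillers and Praeger \cite{ADP} on flag-transitive designs. They call a $k$-subset \emph{uniform} if, for each $i$, it meets every class of $\C_i$ in either $0$ or $y_i$ points. They show that the images of a uniform subset under the stabiliser of the chain \eqref{eq:chain} form a $2$-design precisely when
\begin{equation}\label{eq:yi}
y_i=1+\frac{k-1}{v-1}(c_i-1)\quad\text{for all $i$,}
\end{equation}
where $c_i$ is the class size of $\C_i$. We shall see that the same equation governs the orbits of a much smaller group, which can be simple, provided that the intersections with the largest proper classes are difference sets. The next theorem supplies such subsets. In it, a function $\varphi$ on a $\K$-space is \emph{homogeneous of degree $h$} if $\varphi(ax)=a^h\varphi(x)$ for all vectors $x$ and all $a\in\K$.

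\begin{theorem}\label{thm:crit}
Let $q$ be a prime power, let $m\geq2$ and $n\geq3$, and let $\Tr$ be the trace map from $\K=\F_{q^m}$ to $\F=\F_q$. Let $\PP$ be the set of $1$-dimensional $\F$-subspaces $[x]$ of $V=\K^n$, and let $G=\SL(n,\K)$. Let $\varphi:V\to\K$ be nonzero and homogeneous of a degree $h\geq1$ coprime to $(q^m-1)/(q-1)$, and set
\begin{equation}\label{eq:B}
B(\varphi):=\{[x]\in\PP\mid \Tr(\varphi(x))\neq0\}.
\end{equation}
Then $(\PP,B(\varphi)^G)$ is a $2$-design on whose blocks $G$ acts primitively if and only if
\begin{itemize}
\item[(BP1)] $\varphi$ has exactly $|\K|^{n-1}$ zeros in $V$; and
\item[(BP2)] the stabiliser of $B(\varphi)$ is a maximal subgroup of $G$.
\end{itemize}
Moreover, for each divisor $j$ of $m$, the $1$-dimensional $\F_{q^j}$-subspaces of $V$ form a $G$-invariant partition of $\PP$, and $B(\varphi)$ meets each of its classes in $0$ or $q^{j-1}$ points.
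\end{theorem}

Both conditions hold for suitable ternary quadratic forms, and this leads to the following designs.

\begin{theorem}\label{thm:conic}
Let $q\not\equiv1\pmod 3$ be an odd prime power and let $m\geq3$ be odd. Then there is a $2$-$(v,k,\lambda)$ design $\D(q,m)$ with $q^{2m}(q^{3m}-1)$ blocks and
\[
v=\frac{q^{3m}-1}{q-1},\qquad k=q^{3m-1},\qquad \lambda=(q-1)^2q^{5m-2},
\]
whose full automorphism group is isomorphic to $\PGaL(3,q^m)$ and is primitive on blocks. Apart from $\{\PP\}$, this group preserves exactly one point-partition with classes of size $e$ for each divisor $e$ of $(q^m-1)/(q-1)$, and no others.
\end{theorem}

Subsection~\ref{sub:comments} discusses these results and poses an open problem. Section~\ref{sec:prelim} describes the group actions that we use, and Section~\ref{sec:unif} treats their uniform subsets. We prove Theorem~\ref{thm:crit} in Section~\ref{sec:gen}, and Theorems~\ref{thm:conic} and~\ref{thm:main} in Section~\ref{sec:expl}.

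\subsection{Comments on the constructions and results}\label{sub:comments}

\mbox{}\smallskip

(a) \emph{Comment on the smallest example.}\quad The design $\D(3,3)$ is a $2$-$(9841,6561,6377292)$ design. Its automorphism group is primitive on the $14348178$ blocks and preserves a partition of the points into $757$ classes of size $13$. Hence \cite[Theorem 1.1]{Z} is false. The design is not symmetric and its group is almost simple, so the exclusion of point-imprimitive almost simple groups in \cite{Z} cannot be correct. In view of this conflict we compute $\lambda$ a second time, by a direct count, in Remark~\ref{rem:check}.

\medskip
(b) \emph{Comment on flag-transitive designs.}\quad Take $m=3^{s-1}$. The subfields of $\F_{q^m}$ containing $\F_q$ give a chain \eqref{eq:chain} for $\D(q,m)$, and every block is uniform, with
\[
c_i=\frac{q^{3^i}-1}{q-1}\quad\text{and}\quad y_i=q^{3^i-1}\qquad(0\leq i\leq s).
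\]
These numbers satisfy \eqref{eq:yi}. By \cite[Lemma 3.2 and Remark 5.1]{ADP}, the set of all uniform subsets with these values $y_i$ is the block set of one of the flag-transitive designs of \cite{ADP}. So that design contains a block-primitive $2$-design on the same points, preserving the same chain.

\medskip
(c) \emph{Comment on other posets.}\quad Designs preserving an arbitrary poset of partitions are studied in \cite{poset}. Given a nonempty finite poset $(I,\preccurlyeq)$, choose distinct odd primes $\ell_i$ for $i\in I$ and let $m$ be their product. Assign to $i$ the partition defined by the extension of $\F_q$ of degree $\prod_{j\preccurlyeq i}\ell_j$. Under refinement these partitions form a copy of $I$. Thus every finite poset of partitions, up to poset isomorphism, is preserved by the full automorphism group of a block-primitive $2$-design.

\medskip
(d) \emph{Comment on the limits of the results.}\quad Our designs have large $\lambda$, and we say nothing about linear spaces or symmetric designs. For $t\geq4$ a block-transitive group of a nontrivial $t$-design is $2$-homogeneous, and hence primitive, on points \cite[Proposition 1.2]{CP}. We have not decided the following two intermediate cases.

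\begin{problem}
Is there a block-primitive, point-imprimitive group of automorphisms of a $3$-design? Is there one of a $2$-design that is also flag-transitive?
\end{problem}

\section{Chain imprimitivity of linear groups}\label{sec:prelim}

\subsection{Partitions of the point set}\label{sub:points}

Let $\K$ be a finite field, let $n\geq3$, and let $V=\K^n$ be the space of row vectors. Let $Z_0$ be a subgroup of index $c\geq2$ in $\K^*$, so that $Z:=\K^*/Z_0$ is cyclic of order $c$. We write $[x]:=Z_0x$ and take as point set
\[
\PP:=\{[x]\mid 0\neq x\in V\}.
\]
If $Z_0=\F^*$ for a subfield $\F$, this is the point set of Theorem~\ref{thm:crit}.

The group $Z$ acts semiregularly on $\PP$ by scalar multiplication. For $H\leq Z$, let $\C(H)$ be the partition of $\PP$ into $H$-orbits. We call the classes of $\C(Z)$ \emph{fibres}, and identify them with the points of the projective space $\PG(n-1,\K)$. There are $d:=(|\K|^n-1)/(|\K|-1)$ fibres, and $v:=|\PP|=cd$. A pair of distinct points is \emph{inner} if it lies in a fibre, and \emph{outer} otherwise. A chain of subgroups $1=H_0<\dots<H_{s-1}=Z$ gives a chain \eqref{eq:chain} with $\C_i=\C(H_i)$ for $i<s$.

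\subsection{The special linear group}

From now on $G=\SL(n,\K)$. Its action on $\PP$ is well known, and appears for instance in the study of imprimitive rank $3$ groups \cite{DGLPP}.

\begin{lemma}\label{lem:action}
\begin{enumerate}[\rm(a)]
\item The group $G$ is transitive on $\PP$ and commutes with $Z$. The stabiliser $G_\alpha$ of a point $\alpha$ fixes each point of the fibre containing $\alpha$, and is transitive on the other $v-c$ points.
\item The $G$-invariant partitions of $\PP$ are $\{\PP\}$ and the partitions $\C(H)$ for $H\leq Z$.
\item If $Z_0$ contains all the $n$th roots of unity in $\K$, then $G$ induces the simple group $\PSL(n,\K)$ on $\PP$, and this group is faithful on the set of fibres.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $G$ commutes with scalar multiplication and, as $n\geq3$, is transitive on ordered pairs of linearly independent vectors. All the assertions follow.

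(b) Each $\C(H)$ is invariant by (a). Let $Y$ be the class containing $\alpha$ in an invariant partition, and let $C$ be the fibre containing $\alpha$. If $Y\not\subseteq C$, then $|Y|>v-c\geq v/2$ since $Y$ is $G_\alpha$-invariant, and so $Y=\PP$. Otherwise $Y$ is a block of imprimitivity for the group induced by $G_C$ on $C$. This is the regular group $Z$, so $Y$ is an orbit of a subgroup $H\leq Z$, and the partition is $\C(H)$.

(c) An element of $G$ that fixes every fibre is a scalar matrix. By hypothesis the scalar matrices in $G$ fix every point.
\end{proof}

\subsection{Block-transitive $2$-designs}

The next criterion is the usual orbit count \cite[Proposition 1.3]{CP}, specialised to this action.

\begin{proposition}\label{prop:2des}
Let $B$ be a $k$-subset of $\PP$ with $2\leq k<v$. Then $(\PP,B^G)$ is a $2$-design if and only if
\begin{equation}\label{eq:2des}
|B\cap zB|=\frac{k(k-1)}{v-1}\quad\text{for all $z\in Z\setminus\{1\}$.}
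\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:action}(a), the $G$-orbits on ordered pairs of distinct points are the sets $O_z=\{(\alpha,z\alpha)\mid\alpha\in\PP\}$ for $z\neq1$, and the set of outer pairs. For such an orbit $O$, put $\rho(O)=|O\cap(B\times B)|/|O|$. By double counting, each pair in $O$ lies in $|B^G|\rho(O)$ blocks, so we have a $2$-design if and only if $\rho$ is constant. The mean of $\rho$, weighted by orbit size, is $k(k-1)/(v(v-1))$. Hence $\rho$ is constant if and only if it takes this value on all orbits but one. Since $\rho(O_z)=|B\cap zB|/v$, the result follows.
\end{proof}

\subsection{Two maximal subgroups}

A transitive action is primitive if and only if its stabilisers are maximal subgroups. We need two entries from Mitchell's classification \cite{Mit} of the subgroups of $\PSL(3,Q)$ for odd $Q$; see also \cite[Tables 8.3 and 8.4]{BHR}.

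\begin{theorem}\label{thm:mitchell}
\begin{enumerate}[\rm(a)]
\item If $Q>3$ is an odd prime power, then the stabiliser of a nonsingular conic of $\PG(2,Q)$ is a maximal subgroup of $\PSL(3,Q)$.
\item If $p\equiv1\pmod7$ is a prime, then $\PSL(3,p)$ has a maximal subgroup of order $168$.
\end{enumerate}
\end{theorem}

\section{Point subsets that meet the fibres uniformly}\label{sec:unif}

The stabiliser of a chain of partitions sees only the sizes of the intersections of a block with the classes. The group $G$ also sees their differences, so we strengthen the notion of uniformity.

\begin{definition}
A subset $Y$ of a fibre is a \emph{difference set} if $|Y\cap zY|$ is the same for all $z\in Z\setminus\{1\}$. A subset $B\subseteq\PP$ is \emph{difference-uniform with parameter $y$} if its intersection with each fibre is either empty or a difference set of size $y$.
\end{definition}

\begin{lemma}\label{lem:unif}
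Let $B$ be a $k$-subset of $\PP$, with $2\leq k<v$, that is difference-uniform with parameter $y$. Then $(\PP,B^G)$ is a $2$-design if and only if
\begin{equation}\label{eq:y}
y=1+\frac{k-1}{v-1}(c-1).
\end{equation}
\end{lemma}

\begin{proof}
If $Y$ is a difference set of size $y$, then counting ordered pairs in $Y$ gives $|Y\cap zY|=y(y-1)/(c-1)$ for $z\neq1$. The set $B$ meets $k/y$ fibres, so $|B\cap zB|=k(y-1)/(c-1)$. Thus \eqref{eq:2des} is equivalent to \eqref{eq:y}.
\end{proof}

The difference sets that we use are the complements of those of Singer \cite{Singer}.

\begin{lemma}\label{lem:singer}
Let $\E$ be an extension of $\F=\F_q$ of degree $j$, let $\tau\in\E^*$, and let $h$ be coprime to $|\E^*/\F^*|$. Set
\[
Y=\{a\F^*\in\E^*/\F^*\mid \Tr_{\E/\F}(a^h\tau)\neq0\}.
\]
Then $|Y|=q^{j-1}$, and $|Y\cap zY|=(q-1)q^{j-2}$ for each nonidentity $z\in\E^*/\F^*$.
\end{lemma}

\begin{proof}
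The map $a\F^*\mapsto a^h\tau\F^*$ permutes $\E^*/\F^*$. It turns multiplication by $z$ into multiplication by $z^h$, and $z^h\neq1$ if $z\neq1$. So we may assume that $h=1$ and $\tau=1$. There are $(q-1)q^{j-1}$ elements of $\E$ with nonzero trace. If $w\in\E\setminus\F$, then the $\F$-linear forms $a\mapsto\Tr_{\E/\F}(a)$ and $a\mapsto\Tr_{\E/\F}(wa)$ are independent, so both are nonzero at exactly $(q-1)^2q^{j-2}$ elements. Dividing these two numbers by $q-1$ gives the result.
\end{proof}

\section{A general construction, and the proof of Theorem~\ref{thm:crit}}\label{sec:gen}

We place a Singer difference set in each fibre on which a given homogeneous function is nonzero. Composing such a function with a trace is a device that goes back to Gordon, Mills and Welch \cite{GMW}.

\begin{construction}\label{con:gen}
Let $q,m,n,\F,\K$ and $\varphi$ be as in Theorem~\ref{thm:crit}. Take $Z_0=\F^*$ in Subsection~\ref{sub:points}, so that
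\[
c=\frac{q^m-1}{q-1}\quad\text{and}\quad v=\frac{q^{mn}-1}{q-1}.
\]
Since $\Tr(\varphi(ax))=a^h\Tr(\varphi(x))$ for $a\in\F$, the set $B(\varphi)$ in \eqref{eq:B} is well defined. Let $\D(\varphi):=(\PP,B(\varphi)^G)$.
\end{construction}

\begin{proposition}\label{prop:gen}
With the notation of Construction~$\ref{con:gen}$, the following hold.
\begin{enumerate}[\rm(a)]
\item If $\E=\F_{q^j}\subseteq\K$, then $B(\varphi)$ meets each class of $\C(\E^*/\F^*)$ in $0$ or $q^{j-1}$ points.
\item The set $B(\varphi)$ is difference-uniform with parameter $q^{m-1}$. It misses the fibre containing $[x]$ if and only if $\varphi(x)=0$.
\item The structure $\D(\varphi)$ is a $2$-design if and only if $\varphi$ has exactly $|\K|^{n-1}$ zeros. In this case $k=q^{mn-1}$ and $(k-1)/(v-1)=(q-1)/q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0\neq x\in V$ and put $\tau=\Tr_{\K/\E}(\varphi(x))$. For $a\in\E^*$, transitivity of the trace gives
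\[
\Tr(\varphi(ax))=\Tr_{\E/\F}(a^h\tau).
\]
If $\tau=0$, then $B(\varphi)$ misses the class $\{[ax]\mid a\in\E^*\}$. If $\tau\neq0$, then it meets this class in a copy of the set $Y$ of Lemma~\ref{lem:singer}. That lemma applies because $|\E^*/\F^*|$ divides $c$. This proves (a), and the case $\E=\K$ gives (b).

Let $u\geq1$ be the number of fibres on which $\varphi$ is nonzero. Then $k=uq^{m-1}$, and $2\leq k<v$. With $y=q^{m-1}$ we have $(y-1)/(c-1)=(q-1)/q$. So, by Lemma~\ref{lem:unif}, $\D(\varphi)$ is a $2$-design if and only if
\[
k-1=\frac{q-1}{q}(v-1)=q^{mn-1}-1,
\]
that is, $u=|\K|^{n-1}$. As $\varphi$ has $|\K|^n-u(|\K|-1)$ zeros, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:crit}$]
By Proposition~\ref{prop:gen}(c), $\D(\varphi)$ is a $2$-design if and only if (BP1) holds. The group $G$ is transitive on its blocks, and so is primitive on them if and only if (BP2) holds. The last assertion follows from Lemma~\ref{lem:action}(b) and Proposition~\ref{prop:gen}(a).
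\end{proof}

\section{Explicit constructions for block-primitive, $s$-chain-imprimitive $2$-designs}\label{sec:expl}

It remains to find functions satisfying (BP1) and (BP2). In this section $n=3$. By a \emph{conic} we mean the point set of a nonsingular conic. We use the following standard facts about $\PG(2,Q)$ for odd $Q>3$; see \cite[Chapter 7]{Hir}. There are $Q^2(Q^3-1)$ conics, and they form one orbit of $\PGL(3,Q)$. Each has $Q+1$ points and determines its quadratic form up to a scalar. Three distinct points lie on a common conic if and only if they are not collinear.

\begin{construction}\label{con:conic}
Let $q\not\equiv1\pmod3$ be an odd prime power, let $m\geq3$ be odd, and put $Q=q^m$. Let $\F$, $\K$ and $\PP$ be as in Construction~\ref{con:gen}, with $n=3$. Let $\Sy$ be the set of symmetric $3\times3$ matrices over $\K$ with determinant $1$. For $S\in\Sy$ put $\varphi_S(x)=xSx^{\top}$ and $B_S=B(\varphi_S)$. Define
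\[
\D(q,m):=\big(\PP,\{B_S\mid S\in\Sy\}\big).
\]
\end{construction}

The hypotheses have two consequences that we use throughout. First, $c=1+q+\dots+q^{m-1}$ is odd, so squaring permutes $\K^*/\F^*$. In particular $a^2\notin\F$ whenever $a\in\K\setminus\F$. Secondly, $Q\not\equiv1\pmod3$, so cubing permutes $\K^*$ and $G=\SL(3,Q)\cong\PSL(3,Q)=\PGL(3,Q)$.

\begin{proposition}\label{prop:conic}
The structure $\D(q,m)$ is a $2$-design with the parameters given in Theorem~$\ref{thm:conic}$, and $G$ is primitive on its blocks. The map sending a block to the set of fibres that it misses is a bijection from the blocks to the conics of $\PG(2,Q)$.
\end{proposition}

\begin{proof}
Since cubing permutes $\K^*$, each conic is the zero set of $\varphi_S$ for exactly one $S\in\Sy$. Each $\varphi_S$ is homogeneous of degree $2$, which is coprime to $c$. So by Proposition~\ref{prop:gen}(b) the fibres missed by $B_S$ form the conic of $\varphi_S$. This gives the bijection, and shows that there are $b=Q^2(Q^3-1)$ blocks.

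For $g\in G$ we have $(B_S)^g=B_{S'}$, where $S'=g^{-1}S(g^{-1})^{\top}\in\Sy$. Hence $G$ permutes the blocks, and the bijection respects the action of $G$. Therefore $G$ is transitive on blocks, $\D(q,m)=\D(\varphi_S)$ for each $S$, and (BP2) holds by Theorem~\ref{thm:mitchell}(a). The form $\varphi_S$ has $1+(Q+1)(Q-1)=Q^2$ zeros, so (BP1) holds too. By Theorem~\ref{thm:crit}, $\D(q,m)$ is a $2$-design and $G$ is primitive on its blocks. Finally $k=q^{3m-1}$ by Proposition~\ref{prop:gen}(c), and
\[
\lambda=\frac bv\cdot k\cdot\frac{k-1}{v-1}=Q^2(q-1)\cdot q^{3m-1}\cdot\frac{q-1}{q}=(q-1)^2q^{5m-2}.\qedhere
\]
\end{proof}

To determine the full automorphism group we first recover the fibres from the design. Say that a pair $\{\alpha,\beta\}$ \emph{forces} a third point $\gamma$ if every block that contains neither $\alpha$ nor $\beta$ also fails to contain $\gamma$.

\begin{lemma}\label{lem:force}
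In $\D(q,m)$, a pair of points forces some third point if and only if it is an inner pair.
\end{lemma}

\begin{proof}
Consider an inner pair $\{[x],[ax]\}$, where $a\in\K\setminus\F$. Then $1$ and $a^2$ are linearly independent over $\F$. Choose $a'\in\K^*$ with $(a')^2\in(1+a^2)\F^*$. By this independence, $[a'x]$ differs from both $[x]$ and $[ax]$. Let $S\in\Sy$ and $\tau=\varphi_S(x)$. If $\Tr(\tau)=\Tr(a^2\tau)=0$, then $\Tr((a')^2\tau)=0$. So the pair forces $[a'x]$.

Now consider an outer pair $\{[x],[x']\}$ and a third point $\gamma$. Extend $x,x'$ to a $\K$-basis $x,x',w$ of $V$, taking $[w]=\gamma$ if $\gamma$ is not in the $\K$-span of $x$ and $x'$. Let $\delta$ be the determinant of the matrix with rows $x,x',w$. For $\tau\in\K$ and $u\in\K^*$ the matrix
\[
\begin{pmatrix}\tau&u&0\\u&0&0\\0&0&-\delta^2/u^2\end{pmatrix}
\]
has determinant $\delta^2$, so it is the Gram matrix in this basis of some $S\in\Sy$. If $\Tr(\tau)=0$, then $B_S$ contains neither $[x]$ nor $[x']$. We choose $\tau$ of trace zero, and $u$, so that $\gamma\in B_S$. Up to interchanging $x$ and $x'$ there are three cases.
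\begin{enumerate}[(i)]
\item $\gamma=[w]$. Take $\tau=0$. As $u$ varies, $\varphi_S(w)=-\delta^2/u^2$ meets every coset of $\F^*$, so it has nonzero trace for some $u$.
\item $\gamma=[ax+a'x']$ with $aa'\neq0$. Take $\tau=0$. Then $\varphi_S(ax+a'x')=2aa'u$ has nonzero trace for some $u$.
\item $\gamma=[ax]$ with $a\notin\F$. Since $a^2\notin\F$, there is $\tau$ with $\Tr(\tau)=0\neq\Tr(a^2\tau)$. Take this $\tau$ and any $u$.
\end{enumerate}
So an outer pair forces no third point.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:conic}$]
Let $A=\Aut(\D(q,m))$. By Proposition~\ref{prop:conic} the parameters are as stated, and $A$ is primitive on blocks since it contains $G$. By Lemma~\ref{lem:force}, $A$ permutes the fibres. It therefore permutes the sets of fibres missed by blocks, which are the conics. Collinear triples are exactly the triples lying on no conic, so $A$ induces a group of collineations of $\PG(2,Q)$, that is, a subgroup of $\PGaL(3,Q)$. An automorphism that fixes every fibre fixes every block, by the bijection in Proposition~\ref{prop:conic}. It then fixes every point, since in a $2$-design with $k<v$ no two points lie in the same set of blocks. Thus $A$ embeds in $\PGaL(3,Q)$.

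Each $\sigma\in\Aut(\K)$, applied to coordinates, permutes $\PP$. It commutes with $\Tr$, and so maps $B_S$ to $B_{S^\sigma}$. Hence $A$ contains $G\rtimes\Aut(\K)$, which induces all of $\PGaL(3,Q)$ on the fibres. It follows that $A=G\rtimes\Aut(\K)\cong\PGaL(3,Q)$.

This group normalises the cyclic group $Z$, and hence each subgroup $H\leq Z$. So it preserves each partition $\C(H)$. By Lemma~\ref{lem:action}(b) it preserves no others apart from $\{\PP\}$, and $Z$ has exactly one subgroup of each order dividing $c$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$\textup{(a)}]
Take $m=3^{s-1}$, and for $0\leq i\leq s-1$ let $H_i=\F_{q^{3^i}}^*/\F^*$. The partitions $\C(H_i)$, followed by $\{\PP\}$, form a chain \eqref{eq:chain}. By Theorem~\ref{thm:conic}, the full automorphism group of $\D(q,m)$ preserves this chain and is primitive on blocks. There are infinitely many choices for $q$, for example the powers of $3$.
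\end{proof}

Some of the designs $\D(q,m)$ are listed in Table~\ref{tab:conic}.

\begin{table}[ht]
\centering
\begin{tabular}{rrrrrrr}
\hline
$q$&$m$&$c$&$d$&$v=cd$&$k$&$\lambda$\\
\hline\hline
$3$&$3$&$13$&$757$&$9841$&$3^8$&$4\cdot3^{13}$\rule{0pt}{2.5ex}\\
$5$&$3$&$31$&$15751$&$488281$&$5^8$&$16\cdot5^{13}$\\
$3$&$5$&$11^2$&$59293$&$7174453$&$3^{14}$&$4\cdot3^{23}$\\
$9$&$3$&$7\cdot13$&$532171$&$48427561$&$9^8$&$64\cdot9^{13}$\\
\hline
\end{tabular}
\medskip
\caption{Block-primitive designs $\D(q,m)$, with $d$ fibres of size $c$}
\label{tab:conic}
\end{table}

\begin{remark}\label{rem:check}
Here is a computation of $\lambda$ that does not use Proposition~\ref{prop:2des}. Let $\eta$ be the quadratic character of $\K$ and let $a,a'\in\K^*$. On completing the square in the first variable, a matrix $S\in\Sy$ with $S_{11}=a$ is determined by $S_{12}$, $S_{13}$ and an arbitrary symmetric $2\times2$ matrix of determinant $1/a$, whose first entry is $S_{22}-S_{12}^2/a$. There are $Q$ such $2\times2$ matrices with a given nonzero first entry, and $Q(1+\eta(-a))$ with first entry zero. Hence
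\begin{align*}
|\{S\in\Sy\mid S_{11}=a\}|&=Q^3\big(Q+\eta(-a)\big),\\
|\{S\in\Sy\mid S_{11}=a,\ S_{22}=a'\}|&=Q^2\big(Q+\eta(-a)+\eta(-a')\big).
\end{align*}
By Lemma~\ref{lem:action}(a), we may take an inner pair to be $\{[(1,0,0)],[(w,0,0)]\}$ with $w\notin\F$, and an outer pair to be $\{[(1,0,0)],[(0,1,0)]\}$. For the inner pair we sum the first expression over the $Q(1-1/q)^2$ elements $a$ with $\Tr(a)\Tr(w^2a)\neq0$. For the outer pair we sum the second over the $Q^2(1-1/q)^2$ pairs $(a,a')$ with $\Tr(a)\Tr(a')\neq0$. As $m$ is odd, $\F^*$ contains a nonsquare of $\K$, so $\eta$ sums to zero over every union of cosets of $\F^*$. Both totals are therefore $Q^5(1-1/q)^2=(q-1)^2q^{5m-2}$.
\end{remark}

\subsection{Further examples}

The class sizes in Theorem~\ref{thm:conic} are all odd. To obtain an arbitrary class size we give up uniformity and solve \eqref{eq:2des} directly, using a maximal subgroup of bounded order. The blocks meet each fibre in at most two points, a pattern also used for wreath products in \cite{DDpar,CP}.

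\begin{lemma}\label{lem:arith}
Let $c\geq2$. There are infinitely many primes $p\equiv1\pmod{21c}$ with the following property. For $d=p^2+p+1$ and $v=cd$, there is an integer $k$ with $2<k<d/2$ such that $k$ and $\mu:=k(k-1)/(v-1)$ are both multiples of $336$.
\end{lemma}

\begin{proof}
Let $f(X)=c(X^2+X+1)-1$. Infinitely many primes divide values of $f$, so we may fix a prime $\ell>672c$ modulo which $f$ has a root. The discriminant $c(4-3c)$ and the constant term $c-1$ are not divisible by $\ell$, so this root is simple and nonzero. By Hensel's lemma there is an integer $x$, coprime to $\ell$, with $336f(x)\equiv\ell\pmod{\ell^2}$. By Dirichlet's theorem there are infinitely many primes $p$ with $p\equiv x\pmod{\ell^2}$ and $p\equiv1\pmod{21c}$.

For such a prime, $v-1=f(p)$ is divisible by $\ell$. So $k:=336(v-1)/\ell$ is a positive multiple of $336$, and $k\equiv1\pmod\ell$ by the choice of $x$. Hence $\mu=336(k-1)/\ell$ is a multiple of $336$. Finally $k<336cd/\ell<d/2$.
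\end{proof}

\begin{construction}\label{con:small}
Let $c\geq2$, and let $p,d,v,k,\mu$ be as in Lemma~\ref{lem:arith}, with $p>c^2$ and $167(p+2)<d/2$. In Subsection~\ref{sub:points} take $\K=\F_p$, $n=3$, and $Z_0$ of index $c$. As $3c$ divides $p-1$, Lemma~\ref{lem:action}(c) shows that $G$ induces $T=\PSL(3,p)$ on $\PP$. Let $M$ be a maximal subgroup of $T$ of order $168$, as in Theorem~\ref{thm:mitchell}(b).

Form a subset $B\subseteq\PP$ as follows. At each step choose a regular $M$-orbit of fibres that has not been used before, and a point $\alpha$ in one of its fibres.
\begin{enumerate}[(i)]
\item For each pair $\{z,z^{-1}\}\subseteq Z$ with $z\neq z^{-1}$, perform $\mu/168$ steps, each adding $\alpha^M\cup(z\alpha)^M$ to $B$.
\item If $Z$ has an involution $z$, perform $\mu/336$ steps, each adding $\alpha^M\cup(z\alpha)^M$ to $B$.
\item Perform $(k-\mu(c-1))/168$ steps, each adding $\alpha^M$ to $B$.
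\end{enumerate}
Let $\D=(\PP,B^T)$.
\end{construction}

\begin{proposition}\label{prop:small}
Construction~$\ref{con:small}$ can be carried out, and $\D$ is a $2$-design. The group $\Aut(\D)$ is primitive on blocks and preserves the partition of $\PP$ into fibres.
\end{proposition}

\begin{proof}
Steps (i) and (ii) add $\mu(c-1)$ points in all. Since $\mu(c-1)=k(k-1)(c-1)/(v-1)<k$, the number of steps in (iii) is a positive integer, and $|B|=k$. At most $k<d/2$ fibres are used. A nonidentity element of $T$ fixes at most $p+2$ fibres, so more than $d/2$ fibres lie in regular $M$-orbits. Thus there are enough orbits.

The group $M$ commutes with $Z$, and the orbits of fibres used are regular. So a step in (i) or (ii) puts exactly one pair $\{\beta,z\beta\}$ into each of $168$ fibres, and a step in (iii) puts exactly one point into each of $168$ fibres. Such a pair contributes $1$ to each of $|B\cap zB|$ and $|B\cap z^{-1}B|$ if $z\neq z^{-1}$, and contributes $2$ to $|B\cap zB|$ if $z$ is an involution. Hence $|B\cap zB|=\mu$ for all $z\neq1$, and $\D$ is a $2$-design by Proposition~\ref{prop:2des}. We have $M\leq T_B<T$, so $T_B=M$. Therefore $T$, and hence $A:=\Aut(\D)$, is primitive on blocks. It remains to show that $A$ preserves the set of inner pairs.

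\smallskip\noindent
\emph{Case $c\geq3$.} For distinct points $\alpha,\beta$, let $N(\alpha,\beta)$ be the set of points $\gamma$ such that no block contains $\alpha$, $\beta$ and $\gamma$. Suppose first that $\{\alpha,\beta\}$ is inner. A block containing this pair has no further point in its fibre, and has $k-2>0$ points outside it. By Lemma~\ref{lem:action}(a), $G_{\alpha,\beta}$ is transitive on the points outside the fibre. So $N(\alpha,\beta)$ consists of the other $c-2$ points of the fibre.

Suppose now that $\alpha=[x]$ and $\beta=[x']$ form an outer pair. By the previous paragraph, $N(\alpha,\beta)$ contains no point from the fibres of $\alpha$ and $\beta$. Every other point lies in a $G_{\alpha,\beta}$-orbit of size at least $|Z_0|$. Indeed, the orbit of $[ax+a'x']$, where $aa'\neq0$, contains $[uax+a'x']$ for all $u\in Z_0$. Likewise the orbit of $[w]$, where $x,x',w$ are independent, contains $[w+ux]$ for all $u\in\K$. As $N(\alpha,\beta)$ is $G_{\alpha,\beta}$-invariant, it is either empty or of size at least $(p-1)/c>c-2$. Thus the inner pairs are exactly those with $|N(\alpha,\beta)|=c-2$, and $A$ preserves them.

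\smallskip\noindent
\emph{Case $c=2$.} Let $\{\alpha,\beta\}$ be a fibre. The group $T_\alpha=T_{\alpha,\beta}$ is transitive on $\PP\setminus\{\alpha,\beta\}$. If $A$ does not preserve the fibres, then $A_\alpha$ moves $\beta$, and so $A$ is $3$-transitive. Here $v>24$ and $v$ is not a power of $2$. By the classification of finite $3$-transitive groups (see \cite[Sections 7.3 and 7.4]{Cam}), either $A$ contains the alternating group on $\PP$, or $A\leq\PGaL(2,v-1)$ acting on the projective line. In the first case every $k$-subset is a block. This is false, since every block contains a fibre, whereas $k<d$. In the second case $A_{\alpha,\beta}$ is soluble. This too is false, since $T_{\alpha,\beta}$ involves $\PSL(2,p)$. So $A$ preserves the fibres.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$\textup{(b)}]
By Lemma~\ref{lem:arith}, Construction~\ref{con:small} applies for infinitely many primes $p$. By Proposition~\ref{prop:small}, each of them gives a design with the required properties on $c(p^2+p+1)$ points.
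\end{proof}

\end{document}
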